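# Certified steady state of perturbed open quantum systems without diagonalization

Claude

*Autonomous unpublished manuscript*

## Abstract

Nagib and Walker showed that one diagonalization gives the steady state of a $d$-level open system for every value of a perturbation parameter. Their method costs $O(d^6)$ however sparse the system is, and it assumes a unique steady state and a diagonalizable propagator. We prove that the whole parameter dependence, including ensemble averages, follows from about $d^2$ linear solves that share a small number of factorizations, with neither assumption. The error is bounded uniformly in the parameter, rounding included. The parameter range, the relaxation time and the accuracy enter the cost only through logarithms. Up to such factors, the cost falls to $d^4$ for banded systems and to $d^5$ for dense Hamiltonians with jumps between levels. For periodic driving it falls by a factor of the number of harmonics. The number of solves is optimal, up to logarithms, among methods that expand the state in computed vectors.

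## I. Introduction

Spectroscopy, atomic sensing and the calibration of quantum devices all rely on steady states of a Lindblad master equation. At fixed parameters, such a state can be found efficiently by sparse factorization or preconditioned iteration [1,2]. Usually, however, it is needed as a function of a parameter $v$, or averaged over $v$ as in Doppler broadening. A uniform grid must then resolve the narrowest resonance.

For $\mathcal L_v=\mathcal L_0+v\mathcal L_1$, Nagib and Walker [3] removed the grid with the formula

$$\rho_v=(1+v\mathcal L_0^-\mathcal L_1)^{-1}\rho_0, \tag{1}$$

where $\mathcal L_0^-$ is the Drazin inverse. Diagonalizing $\mathcal L_0^-\mathcal L_1$ gives the dependence on $v$ in closed form. A related Doppler average appears in Ref. [4]. This $d^2\times d^2$ matrix is generally dense, so the structure that made a single solve cheap is lost. It may also fail to be diagonalizable, a case that Ref. [3] leaves open. Dense eigensolvers with rigorous guarantees reach the cost of fast matrix multiplication, about $d^{4.74}$ [5,6], but they too ignore structure.

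Other methods keep the structure and approximate locally. They include perturbation theory [7], its variational and multipoint versions [8], and reduced bases [9], whose convergence was analyzed in Ref. [10]. Engineering frequency sweeps use similar ideas [11–14]. In exact arithmetic, one factorization and $O(d^2)$ Lanczos steps would determine the full rational response [11]. With rounding that recurrence has no general guarantee, and full orthogonalization restores the $d^6$ cost. We know of no finite-precision bound for these methods that improves on the dense cost and depends only logarithmically on the linewidth.

Here we prove such a bound. The main ingredient is a counting lemma: on any short interval of $v$, the remainder of the perturbation series has nearly low rank, and these ranks add up to a constant times the rank of $\mathcal L_1$. Its proof uses the trace of a concentration operator, in the manner of Landau [15]. We combine it with two known tools, randomized range finding [16] and sketched residual minimization [17].

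Section II states the result and Sec. III derives it. Sections IV–VI apply it to three classes of systems that contain the examples of Ref. [3]. Section VII discusses optimality and limitations. All results are analytical.

## II. Problem setup and summary

Let $\mathcal L_v=\mathcal L_0+v\mathcal L_1$ have the Lindblad form

$$\mathcal L X=-i[H,X]+\sum_j\Big(L_jXL_j^\dagger-\tfrac12\{L_j^\dagger L_j,X\}\Big)$$

for all $v$ in a bounded range. We rescale this range to $J=[-1,1]$ and choose the unit of time so that $\|\mathcal L_v\|\le1/2$. Here $\|\cdot\|$ is the Euclidean norm of vectorized matrices, or the induced operator norm, and $\|\cdot\|_1$ is the trace norm. We write $N=d^2$.

Fix an initial state $\rho_{\rm in}$. Its long-time average and its relaxation time are

$$\rho_v=(1-\mathcal L_v\mathcal L_v^-)\rho_{\rm in},\qquad \tau_v=\|\mathcal L_v^-\rho_{\rm in}\|_1 .$$

These always exist, because the zero eigenvalue of a Lindbladian is semisimple. If the steady state is unique, it equals $\rho_v$.

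Resetting the system to $\rho_{\rm in}$ at a small rate $\eta$ gives the steady state $\rho_v^\eta=\Phi\rho_{\rm in}$, where $\Phi=\eta(\eta-\mathcal L_v)^{-1}$ is a quantum channel. Since $\Phi\rho_v=\rho_v$ and $\Phi\mathcal L_v=\eta(\Phi-1)$,

$$\rho_v^\eta-\rho_v=\eta(\Phi-1)\mathcal L_v^-\rho_{\rm in},\qquad \|\rho_v^\eta-\rho_v\|_1\le2\eta\tau_v. \tag{2}$$

It therefore suffices to solve a linear system

$$A(v)x(v)=b,\qquad A(v)=A_0+vB, \tag{3}$$

of size $N$ that obeys

$$\|A(v)\|\le1,\qquad\|A(v)^{-1}\|\le\kappa\quad(v\in J),\qquad\|b\|\le1. \tag{4}$$

Indeed, take $A(v)=\eta-\mathcal L_v$ and $b=\eta\rho_{\rm in}$ with $\eta\le1/2$. Channels contract the trace norm, so Eq. (4) holds with $\kappa=\sqrt d/\eta$.

Let $D=\operatorname{rank}B\ge1$, and assume $\kappa\ge2$. For an error $\epsilon\le1/2$ and a failure probability $\delta\le1/2$, put

$$\lambda=\ln\frac{N\kappa}{\epsilon\delta}.$$

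The symbol $\tilde O$ hides powers of $\lambda$.

We allow any solver of the following kind. At a point $c\in J$ it performs a *factorization* in $T_f$ operations. Each later *solve*, $z\mapsto A(c)^{-1}z$, takes $T_s\ge N$ operations, and multiplication by $A_0$ or $B$ takes no more. With $p$-bit arithmetic, the errors must be at most $2^{-p}e^{O(\lambda)}\|z\|$.

**Theorem.** *Assume Eq. (4) and let $1\le k\le D$ be an integer. There is a randomized algorithm on $O(\lambda^2)$-bit numbers that uses*

$$\tilde O\Big(\frac Dk\,T_f+D\,T_s+Dk^2\Big) \tag{5}$$

*operations and, with probability at least $1-\delta$, returns the following:*

1. *A partition of $J$ into $\tilde O(D/k)$ intervals.*
2. *On each interval, an $N\times\tilde O(k)$ matrix $Y$ and a piecewise polynomial vector $\tilde y(v)$. There are $\tilde O(D)$ pieces in total, each of degree $O(\lambda^2)$.*

*These satisfy $\|Y\tilde y(v)-x(v)\|\le\epsilon$ for every $v\in J$.*

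For the steady state, choose an accuracy $\varepsilon\le1$ and a time $\tau\ge1$, and set $\eta=\varepsilon/(4\tau)$ and $\epsilon=\varepsilon/(2\sqrt d)$. By Eq. (2),

$$\|Y\tilde y(v)-\rho_v\|_1\le\varepsilon\qquad\text{whenever }\tau_v\le\tau. \tag{6}$$

Only $\log(d\tau/\varepsilon\delta)$ enters the hidden factors. A wider physical range of $v$ merely changes the unit of time, and hence $\tau$.

The output supports the same operations as Eq. (1):

- **Observables.** Projecting the matrices $Y$ on an observable costs $\tilde O(DN)$ once. Each further value of $v$ then costs $\tilde O(1)$.
- **Averages.** For a probability density $P$ on $J$, the averaged state is $\sum Y\int P\tilde y\,dv$, summed over the intervals. It costs $\tilde O(DN)$ given the moments of $P$ on each piece, which have closed forms for Gaussians and Lorentzians. Its trace-norm error is at most $\varepsilon+2\Pr(\tau_v>\tau)$.
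- **Derivatives.** The pair $(x,x')$ solves Eq. (3) together with $Bx+Ax'=0$. This block-triangular system has inverse norm $O(\kappa^2)$ and uses the same solver, so the theorem applies to it.

Sections IV–VI give the following costs, up to logarithms.

| System | Ref. [3] | Present method |
|---|---|---|
| Sparse, with $F$ nonzeros in a Cholesky factor | $N^3$ | $NF$ |
| Operators of bandwidth $w$ | $d^6$ | $w^2d^4$ |
| Dense $H$, jumps between levels | $d^6$ | $d^5$ |
| Periodic drive, $N_f$ harmonics | $N_f^3d^6$ | $N_f^2d^6$ |

## III. Local propagator approach to the steady state

### A. Counting resonances

For $h=2^{-j}\le1/4$, divide $J$ into intervals $[c-h,c+h]$. On one of them write $v=c+hs$ with $|s|\le1$, and define

$$M_c=hA(c)^{-1}B .$$

Then $x(v)=x(c)-sM_cx(v)$. Iterating $m$ times gives the exact identity

$$x(v)=\sum_{j=0}^{m-1}(-s)^jM_c^jx(c)+(-s)^mM_c^mx(v). \tag{7}$$

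Perturbation theory drops the last term. We show that this term nearly lies in a small subspace, even where the series diverges.

**Lemma 1.** *For each $h$ there are integers $r(c)\ge0$ with*

$$\sum_c r(c)\le144D$$

*such that, for every $m\ge1$,*

$$M_c^m=R+E,\qquad\operatorname{rank}R\le m\,r(c),\qquad\|E\|\le\kappa^22^{-m}. \tag{8}$$

*If $h\le1/(2\kappa)$, one may take every $r(c)=0$.*

*Proof.* Equation (4) implies $\|B\|\le1$, so $\|M_c\|\le h\kappa$. This proves the last claim.

In general, equip the $D$-dimensional range of $B$ with the Hilbert norm

$$\|u\|_*^2=\int_J\|A(v)^{-1}u\|^2\,dv,\qquad \sqrt2\,\|u\|\le\|u\|_*\le\sqrt2\,\kappa\|u\|. \tag{9}$$

This norm is used only in the proof and is never computed.

Let $\ell=8h$ and $W=J\cap[c-\ell,c+\ell]$. Since $\ell\le2$, the window $W$ has length at least $\ell$. Define a positive operator $\Gamma_c$ on the range of $B$ by

$$\langle u,\Gamma_cu\rangle_*=\int_W\|A(v)^{-1}u\|^2\,dv .$$

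Each point of $J$ lies in at most nine windows, so $\sum_c\operatorname{Tr}\Gamma_c\le9D$. Let $r(c)$ be the number of eigenvalues of $\Gamma_c$ above $1/16$. Then $r(c)\le16\operatorname{Tr}\Gamma_c$, which gives the bound on the sum.

The operator $T=BA(c)^{-1}$ maps the range of $B$ into itself. Let $\mathcal G$ be the subspace of those $u$ for which $Tu$ is $*$-orthogonal to the $r(c)$ leading eigenvectors. Its codimension is at most $r(c)$. For $u\in\mathcal G$, put

$$f(v)=A(v)^{-1}u,\qquad g(v)=A(v)^{-1}Tu,\qquad a=\|u\|_*,\qquad a'=\|Tu\|_* .$$

The definition of $\mathcal G$ gives

$$\|g\|_{L^2(W)}\le\frac{a'}4,\qquad\|g\|_{L^2(J\setminus W)}\ge\frac{\sqrt{15}}4a' .$$

The resolvent identity gives

$$(v-c)\,g(v)=f(c)-f(v). \tag{10}$$

Inside $W$, solve Eq. (10) for $f(c)$ and take the $L^2$ norm:

$$\sqrt\ell\,\|f(c)\|\le a+\ell a'/4 .$$

Outside $W$, solve it for $g$ and use $\int_{|v-c|>\ell}(v-c)^{-2}dv=2/\ell$:

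$$\frac{\sqrt{15}}4a'\le\frac a\ell+\sqrt{\frac2\ell}\,\|f(c)\|\le(1+\sqrt2)\frac a\ell+\frac{\sqrt2}4a' .$$

Since $4(1+\sqrt2)/(\sqrt{15}-\sqrt2)<4$, we obtain $a'\le4a/\ell$. Equivalently, $\|hTu\|_*\le\|u\|_*/2$ on $\mathcal G$.

Let $T_0=T\Pi$, where $\Pi$ is the $*$-orthogonal projector on $\mathcal G$. Then $\|hT_0\|_*\le1/2$ and $\operatorname{rank}(T-T_0)\le r(c)$. By telescoping, $T^{m-1}-T_0^{m-1}$ has rank at most $(m-1)r(c)$. Finally,

$$M_c^m=hA(c)^{-1}(hT)^{m-1}B .$$

Define $E$ by replacing $T$ with $T_0$ in this expression, and let $R=M_c^m-E$. Equation (9) gives $\|E\|\le h\kappa\cdot\kappa\,2^{-(m-1)}\le\kappa^22^{-m}$. ∎

The lemma makes no reference to eigenvectors of $M_c$, so exceptional points need no separate treatment. Its case $r(c)=0$ already solves the dense problem.

**Lemma 2.** *For a system of size $n$ obeying Eq. (4), a deterministic algorithm approximates $x(v)$ within $\epsilon$ on $J$ by $O(n\log\kappa)$ polynomial pieces of degree $O(\log(\kappa/\epsilon))$. It uses $O(\log(n\kappa/\epsilon))$-bit numbers and $n^3\,\mathrm{polylog}(n\kappa/\epsilon)$ operations.*

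The proof is in Appendix A. We will apply this lemma only to small matrices.

### B. A small basis for each interval

We say that a matrix $S$ *preserves* a subspace if $\|z\|/2\le\|Sz\|\le2\|z\|$ for all $z$ in it. We use the following property of the subsampled randomized Hadamard transform [18].

For any $q\le N$ and $\delta'\le1/2$, there is a random real matrix $S$ with $N$ columns and $O([q+\log(N/\delta')]\log(N/\delta'))$ rows. It preserves any fixed subspace of dimension at most $q$ with probability at least $1-\delta'$. Moreover, $\|S\|\le\sqrt{2N}$, and $S$ can be formed column by column or applied to a vector in $O(N\log N)$ operations.

Complex subspaces are covered by taking real and imaginary parts. If $q$ or the number of rows exceeds $N$, we use the identity matrix.

Fix $\theta=e^{-c_0\lambda}$, with $c_0$ a large absolute constant. Choose $m=O(\lambda)$ so that

$$\kappa^32^{-m}(1+2\sqrt{2N})\le\theta/2 .$$

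Draw such a matrix $S_1$ for $q=mk$, and compute

$$Y=\big[\,x(c),\ M_cx(c),\ \dots,\ M_c^{m-1}x(c),\ M_c^mS_1^{\rm T}\,\big]. \tag{11}$$

This matrix has $\tilde O(k)$ columns. It requires one factorization and $\tilde O(k)$ solves.

**Lemma 3.** *Suppose that $r(c)\le k$ and that $S_1$ preserves $(\ker R)^\perp$. For every $v\in[c-h,c+h]$ there is a vector $y_*$ with*

$$\|y_*\|\le\sqrt m+2\kappa,\qquad\|Yy_*-x(v)\|\le\theta .$$

*Proof.* Let the columns of $U$ be an orthonormal basis of $(\ker R)^\perp$. The matrix $U^\dagger S_1^{\rm T}=(S_1U)^\dagger$ has a right inverse of norm at most 2. Hence there is a vector $z$ with $\|z\|\le2\kappa$ and $U^\dagger S_1^{\rm T}z=U^\dagger x(v)$.

Then $R$ annihilates $S_1^{\rm T}z-x(v)$, so

$$\big\|M_c^m\big(S_1^{\rm T}z-x(v)\big)\big\|\le\|E\|\,\kappa\,(1+2\sqrt{2N})\le\theta/2 .$$

Take $y_*=(1,-s,\dots,(-s)^{m-1},(-s)^mz)$ and use Eq. (7).

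It remains to include rounding. Each column of $Y$ involves at most $m$ solves, and $\|M_c\|\le\kappa$. The error in $Y$ is therefore at most $2^{-p}e^{O(\lambda^2)}$. For a suitable $p=O(\lambda^2)$, it contributes less than $\theta/2$. ∎

From now on, $Y$ denotes the computed matrix. We never orthogonalize it, which would cost $\tilde O(Nk^2)$ per interval.

### C. The algorithm and its cost

For a vector polynomial $Q$ on an interval, let $[Q]$ be the sum of the norms of its Chebyshev coefficients. Then

$$\max\|Q\|\le[Q]\le2(\deg Q+1)\max\|Q\| . \tag{12}$$

Start from the four intervals with $h=1/4$, and process each interval as follows.

1. Compute $Y$ from Eq. (11), with a fresh $S_1$.

2. Draw an independent $S_2$, with $q$ equal to twice the number of columns of $Y$ plus one. This covers the span of $b$ and the columns of $A_0Y$ and $BY$. Form
$$C(s)=S_2A(c+hs)Y,\qquad\beta=S_2b .$$

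3. Let $y(s)$ minimize $\|C(s)y-\beta\|^2+\theta^2\|y\|^2$. It solves a system of size $\tilde O(k)$ that is affine in $s$:
$$\begin{pmatrix}\theta&C(s)\\C(s)^\dagger&-\theta\end{pmatrix}\begin{pmatrix}z\\y\end{pmatrix}=\begin{pmatrix}\beta\\0\end{pmatrix}. \tag{13}$$
The square of this Hermitian matrix is at least $\theta^2$. Its norm and $\|\beta\|$ are bounded by some $\Lambda=e^{O(\lambda^2)}$. After division by $\Lambda$, the system obeys Eq. (4) with $\Lambda/\theta$ in place of $\kappa$. Use Lemma 2 to find a piecewise polynomial $\tilde y$ with $\|\tilde y-y\|\le\theta/\Lambda$.

4. Accept the interval if $[C\tilde y-\beta]\le\epsilon/(4\kappa)$ on every piece. Otherwise bisect it and process both halves.

*Proof of the theorem.* Suppose first that every random matrix preserves its intended subspace. All quantities in Steps 2 and 4 have norm $e^{O(\lambda^2)}$. With $p=O(\lambda^2)$, rounding therefore changes each residual considered below by less than $\theta$.

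*Accepted intervals are accurate.* On an accepted interval, Eq. (12) gives

$$\|S_2(A(v)Y\tilde y-b)\|\le\frac{\epsilon}{4\kappa}+\theta\le\frac{\epsilon}{2\kappa}.$$

Hence $\|A(v)Y\tilde y-b\|\le\epsilon/\kappa$, and $\|Y\tilde y-x(v)\|\le\epsilon$.

*Every interval with $r(c)\le k$ is accepted.* Lemma 3 gives $\|Cy_*-\beta\|\le3\theta$. The minimizing property of $y$ gives $\|Cy-\beta\|\le3\theta+\theta\|y_*\|$. Thus

$$\|C\tilde y-\beta\|\le\theta\,(4+\sqrt m+2\kappa).$$

The pieces have degree $O(\lambda^2)$. Both this degree and $m$ grow only linearly with $c_0$, while $\theta$ decreases exponentially. By Eq. (12), the test passes when $c_0$ is large enough.

*Few intervals are visited.* By Lemma 1, at most $144D/k$ intervals are bisected at each $h$, and none once $h\le1/(2\kappa)$. The number visited is at most

$$n_{\max}=4+288\,(D/k)\log_2\kappa .$$

Each costs $T_f+\tilde O(kT_s+k^3)$ operations and yields $\tilde O(k)$ pieces. Summing gives Eq. (5).

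Finally, set $\delta'=\delta/(2n_{\max})$ and abort if more than $n_{\max}$ intervals are needed. Each random matrix is independent of the subspace it must preserve. A union bound shows that all draws succeed with probability at least $1-\delta$. ∎

## IV. Example 1: Optomechanics, magnetometry and other sparse systems

For a sparse Lindbladian, we solve with $A(c)$ through the Cholesky factorization of $A(c)^\dagger A(c)$. This is backward stable [19], so it meets the accuracy requirement of Sec. II.

Fix an elimination order, and let $F$ be the number of structural nonzeros in the factor. Because $A$ has a full diagonal, it has $O(F)$ nonzeros, and $T_s=O(F)$.

If column $j$ of the factor has $n_j$ nonzeros, these form a clique in the filled graph. Thus $n_j^2\le2F$, and the factorization costs

$$O\Big(\sum_jn_j^2\Big)=O(F^{3/2}).$$

The same argument applied to the rows of $A$ bounds the cost of forming $A^\dagger A$. Taking $k=\min(D,\lceil\sqrt F\rceil)$ in Eq. (5) gives

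$$\tilde O(F^{3/2}+DF)\le\tilde O(NF). \tag{14}$$

Now suppose that $H$ and all $L_j$ have bandwidth $w\ge1$. In other words, their matrix elements vanish when the two indices differ by more than $w$. Regard the entries of $\rho$ as sites of a $d\times d$ grid. Then $\mathcal L_v$ connects sites at distance at most $2w$ in each direction, and $A^\dagger A$ connects sites at distance at most $4w$.

Group the sites into square cells of side $4w$. Only cells that touch are coupled. For an $n\times n$ grid with such couplings, nested dissection produces $O(n^2\log 2n)$ nonzero blocks [20]. Here $n=\lceil d/4w\rceil$, and each block has $O(w^4)$ entries. Therefore $F=O(w^2d^2\log d)$, and the total cost is

$$\tilde O(w^2d^4). \tag{15}$$

This covers the first two examples of Ref. [3].

- **Optomechanics.** Keep $N_c$ photon states and $N_m$ phonon states, ordered first by phonon number. Then $w=N_c$, and the cost drops from $N_c^6N_m^6$ to $\tilde O(N_c^6N_m^4)$.
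- **Magnetometry.** Order the states by total spin projection. For electron spin $1/2$ and any nuclear spin, $w\le3$, and the cost is $\tilde O(d^4)$.

Driven Kerr oscillators and collective spins with linear loss also have bounded $w$. For such systems the whole calculation takes, up to logarithms, as many operations as the eigenvector matrix in Ref. [3] has entries.

## V. Example 2: Multilevel atoms with dense couplings

Next, let the Hamiltonian and its perturbation be arbitrary matrices. Let the jumps be $L_{ab}=\sqrt{\gamma_{ab}}\,|a\rangle\langle b|$, with rates that may be affine in $v$. This includes any pattern of decay, incoherent pumping and dephasing of individual levels.

The no-jump part of such a Lindbladian can be inverted as a Lyapunov equation, as exploited in Ref. [2]. The jump part has rank at most $d$. Appendix B turns these facts into a solver with

$$T_f=\tilde O(d^4),\qquad T_s=\tilde O(d^3).$$

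With $k=\min(d,D)$, the total cost is $\tilde O(d^5)$. Stable matrix multiplication with exponent $\alpha>2$ [21] lowers it to $\tilde O(d^{2+\alpha})$, which is below the corresponding dense cost $d^{2\alpha}$.

Diagonalizability already fails in this class, for the unmodulated Rydberg sensor of Ref. [3]. That system is a driven ladder ${\rm s}$–${\rm p}$–${\rm d}$–${\rm f}$ in which only ${\rm p}$ decays, to ${\rm s}$. Its Doppler shifts are $0$, $k_1v$, $k_2v$ and $k_2v$, with $k_1\ne0$ and $k_1\ne k_2$. Consider the traceless matrix

$$X=2|{\rm s}\rangle\langle{\rm s}|-|{\rm d}\rangle\langle{\rm d}|-|{\rm f}\rangle\langle{\rm f}| .$$

We have $\mathcal L_1X=0$, while $\mathcal L_0X$ contains only s–p and p–d coherences. On those coherences $\mathcal L_1$ is invertible, so $\mathcal L_0X=\mathcal L_1Z$ for some $Z$. When the steady state of $\mathcal L_0$ is unique, it follows that

$$\mathcal L_0^-\mathcal L_1Z=X,\qquad\mathcal L_0^-\mathcal L_1X=0 .$$

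This is a Jordan chain of length two. It does not by itself invalidate the curves computed in Ref. [3], but it places the model outside the hypothesis stated there. Equation (6) applies without change.

## VI. Example 3: Time-periodic driving

Let $\mathcal L_v(t)=\mathcal L_v+\mathcal L''\cos\omega t$ be a Lindbladian at all times, with $\|\mathcal L''\|\le1/2$. With the reset included, the periodic steady state solves

$$\big[\eta+\partial_t-\mathcal L_v(t)\big]\rho^\eta_v(t)=\eta\rho_{\rm in}. \tag{16}$$

Equation (2) carries over with $\mathcal L_v(t)-\partial_t$ in place of $\mathcal L_v$ and with trace norms maximized over a period. The reason is that this generator has a compact resolvent, and the corresponding $\Phi$ is again a contraction.

Keeping the harmonics $|n|\le N_f$ gives a block-tridiagonal system that is affine in $v$. Appendix C shows that

$$N_f=\lceil4/\omega\rceil+O\big(\log(d/\eta\epsilon)\big)$$

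suffices for two bounds, both uniform in $v$. The truncated matrix has inverse norm $O(\sqrt d/\eta)$, and the root-mean-square truncation error is at most $\epsilon$.

After rescaling the matrix to unit norm, the theorem therefore applies. It also applies at any smaller cutoff for which a bound on the inverse is known, although the truncation error is then not controlled.

The system has size $O(N_fd^2)$, and band elimination gives $F=O(N_fd^4)$. Equation (14) yields the cost $\tilde O(N_f^2d^6)$, compared with $O(N_f^3d^6)$ for diagonalization at the same cutoff.

## VII. Discussion

We have shown that a steady-state solver can be extended to a whole parameter range with $\tilde O(D)$ solves and $\tilde O(D/k)$ factorizations. This lowers the cost of Ref. [3] for the classes treated above. It also removes the assumptions of uniqueness and diagonalizability, and it provides an error bound valid in finite precision. Lemma 1 is what makes this possible: resonances may be arbitrarily narrow, but their total number over all intervals of a given width is $O(D)$.

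The number of solves cannot be reduced in general. Appendix D gives a family with $D=d^2-d$ whose steady states require at least $D/2$ basis vectors, at an accuracy and a relaxation time that are polynomial in $d$. This lower bound applies to every method that expands the state in computed vectors, including variational perturbation theory and reduced bases.

Several limitations remain. The output is an $\varepsilon$-approximation rather than a closed formula, and a bound $\tau$ must be supplied. Fock cutoffs are part of the input. For a Lindbladian with no structure to exploit, the cost remains $\tilde O(d^6)$. The constants and logarithmic powers have not been optimized, and the word length in the proof exceeds double precision, so we make no claim about running times at small $d$. Finally, Eq. (10) uses a single parameter in an essential way, and we do not obtain a corresponding bound for several parameters.

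## Appendix A: The dense problem

We prove Lemma 2. Following Ref. [22], reduce $A_0^{-1}B=VKV^\dagger$ to Hessenberg form $K$ by Householder reflections, in $O(n^3)$ operations. Then

$$x(v)=V(1+vK)^{-1}V^\dagger A_0^{-1}b$$

can be evaluated at any point in $O(n^2)$ operations using Givens rotations. Both $1+vK$ and its inverse have norm at most $\kappa$. These unitary reductions are backward stable [19], so each evaluation has error at most $2^{-p}(n\kappa)^{O(1)}$.

Start with $h=1/4$. On each interval, interpolate $x$ at $m$ Chebyshev points to obtain a polynomial $\tilde x$. Accept the interval if $[A\tilde x-b]\le\epsilon/(2\kappa)$, and bisect it otherwise. Allowing for rounding, acceptance implies $\|\tilde x-x\|\le\epsilon$.

If $r(c)=0$, Eqs. (7) and (8) show that a polynomial of degree $m-1$ approximates $x$ within $\kappa^32^{-m}$. The Lebesgue constant of Chebyshev interpolation is $O(\log m)$. By Eq. (12),

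$$[A\tilde x-b]\le m^{O(1)}\big(\kappa^32^{-m}+2^{-p}(n\kappa)^{O(1)}\big).$$

The test therefore passes for suitable $m=O(\log(\kappa/\epsilon))$ and $p=O(\log(n\kappa/\epsilon))$.

By Lemma 1, at most $144n$ intervals are bisected at each $h$, and none once $h\le1/(2\kappa)$. Thus $O(n\log\kappa)$ intervals are visited, each at a cost of $O(mn^2+m^2n)$. ∎

## Appendix B: A solver for jumps between levels

At $v=c$, define

$$G=-iH-\tfrac12\sum_{ab}L_{ab}^\dagger L_{ab}-\tfrac\eta2,\qquad\mathcal SX=-(GX+XG^\dagger).$$

We choose the unit of time so that also $\|G\|\le1$. Let $U$ embed a vector as a diagonal matrix. Then $A(c)=\mathcal S-U\gamma U^\dagger$, where $\gamma$ is the matrix of rates.

To invert $\mathcal S$, we use Smith's iteration [23]. Put $Z=(1-G)^{-1}(1+G)$. For $u=(1-G)z$, the inequality $G+G^\dagger\le-\eta$ gives

$$\|u\|^2-\|Zu\|^2=-2z^\dagger(G+G^\dagger)z\ge\tfrac\eta2\|u\|^2 .$$

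Hence $\|Z\|^2\le1-\eta/2$. The equation $\mathcal SX=Q$ is equivalent to

$$X-ZXZ^\dagger=2(1-G)^{-1}Q\,(1-G^\dagger)^{-1}.$$

Starting from the right-hand side, the updates $X\leftarrow X+ZXZ^\dagger$ and $Z\leftarrow Z^2$ sum the resulting geometric series. They reach accuracy $2^{-p}$ in $O(\log(p/\eta))$ steps. Since $Z$ is a contraction, each step multiplies existing errors by at most a constant. The total amplification of rounding errors is polynomial in $d$, $p$ and $1/\eta$.

The Woodbury identity now gives

$$A^{-1}=\mathcal S^{-1}+\mathcal S^{-1}U(1-K)^{-1}\gamma U^\dagger\mathcal S^{-1},\qquad K=\gamma U^\dagger\mathcal S^{-1}U .$$

Here $\|\mathcal S^{-1}\|\le1/\eta$ and $(1-K)^{-1}=1+\gamma U^\dagger A^{-1}U$. The $d\times d$ matrix $1-K$ therefore has a condition number polynomial in $d$ and $\kappa$.

Forming and factoring $1-K$ takes $d$ applications of $\mathcal S^{-1}$ and $O(d^3)$ further operations. Each later solve takes two applications. This gives the costs and the accuracy claimed in Sec. V.

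## Appendix C: Truncation of the harmonics

Let $\mathcal A$ be the operator in Eq. (16), acting on periodic functions with the root-mean-square norm. If $\mathcal U(t,t')$ is the evolution channel, then

$$(\mathcal A^{-1}f)(t)=\int_0^\infty e^{-\eta s}\,\mathcal U(t,t-s)f(t-s)\,ds .$$

Hence $\|\mathcal A^{-1}\|\le\kappa_0=\sqrt d/\eta$.

Let $u$ have harmonics $|n|\le N_f$, and let $f$ be its image under the truncated matrix:

$$(\eta+in\omega-\mathcal L_v)u_n-\tfrac12\mathcal L''(u_{n-1}+u_{n+1})=f_n .$$

For $|n|\ge n_0=\lceil4/\omega\rceil$, the diagonal block has inverse norm at most $2/7$. Define

$$\mu_n=\max_{|j|\ge n}\|u_j\|,\qquad\phi=\max_{|j|\ge n_0}\|f_j\| .$$

For $n_0\le n\le N_f$ we then have $\mu_n\le\tfrac27\phi+\tfrac17\mu_{n-1}$. Iterating,

$$\mu_{N_f}\le\phi/3+q\|u\|,\qquad q=7^{-(N_f-n_0+1)} .$$

The function $\mathcal Au$ differs from $f$ only in the harmonics $\pm(N_f+1)$, by at most $\mu_{N_f}/2$ in norm. Therefore

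$$\|u\|\le\kappa_0\big(\tfrac76\|f\|+\tfrac q2\|u\|\big).$$

If $q\kappa_0\le1$, the truncated matrix has inverse norm at most $7\kappa_0/3$.

For the right-hand side of Eq. (16), $\phi=0$ and $\|u\|\le7\sqrt d/3$. The distance from $u$ to the exact periodic solution is then at most

$$\kappa_0q\|u\|/2\le\tfrac76\,\kappa_0q\sqrt d .$$

Both requirements hold for the cutoff given in Sec. VI.

## Appendix D: A lower bound on the number of basis vectors

For $a=0,\dots,d-1$, put $s_a=2da^2+a$. The sum $s_a+s_b$ determines both $a+b$ and $a^2+b^2$. The $n=d(d-1)/2$ sums with $a<b$ are therefore distinct integers.

On the range $0\le v\le4d^3$, take

$$H=\sum_a(vs_a-s_a^2)\,|a\rangle\langle a| ,$$

and reset the system to the uniform superposition at rate $\gamma=d^{-2}$. Then $D=2n$, and all norms and relaxation times are polynomial in $d$. The unique steady state is

$$(\rho_v)_{ab}=\frac1d\,\frac{\gamma}{\gamma+i(s_a-s_b)(v-s_a-s_b)} .$$

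At $v=s_a+s_b$, the entry $(a,b)$ equals $1/d$. Every other entry above the diagonal has modulus at most $\gamma/d$.

Collect the entries above the diagonal of these $n$ states into an $n\times n$ matrix. It has the form $(1+E)/d$ with $\|E\|\le n\gamma\le1/2$. Its smallest singular value is therefore at least $1/(2d)$.

If a subspace of dimension less than $n$ approximated all $n$ states within $\varepsilon$, this singular value would be at most $\sqrt n\,\varepsilon<d\varepsilon$. For $\varepsilon=1/(2d^2)$ this is impossible. At least $n=D/2$ basis vectors are required.
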